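\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\KS}{\mathit{KS}}
\newcommand{\SSG}{\mathit{SS}}
\newcommand{\HSS}{\widehat{\SSG}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textbf{Colouring Kneser and Schrijver signed graphs:\\ a proof by counting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kuffner, Naserasr, Wang, Yu, Zhou and Zhu proved that the Kneser signed graph $\KS(n,k)$ has balanced chromatic number $n-k+1$, and that the alternating signed $k$-sets beginning with a positive entry induce a vertex-critical subgraph with the same value. Their lower bound uses the moment curve and Ky Fan's covering theorem. We give a short proof from the definitions. Starting with all signed $n$-sets, we discard one set from each antipodal pair and take the boundary modulo $2$. Each repetition of this step eliminates one colour, and a parity count shows that an alternating set always survives. No form of the Borsuk--Ulam theorem or of Tucker's lemma is invoked. The lower bounds of Lov\'asz and Schrijver follow in a few lines.
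\end{abstract}

\section{Introduction}

In a \emph{signed graph} $(G,\sigma)$, every edge $e$ of the graph $G$ carries a sign $\sigma(e)\in\{+1,-1\}$. Loops and parallel edges are allowed. \emph{Switching} by a function $s$ from the vertices to $\{+1,-1\}$ replaces the sign of each edge $e=uv$ by $s(u)s(v)\sigma(e)$.

\begin{definition}\label{def:balanced}
A set of vertices of $(G,\sigma)$ is \emph{balanced} if some switching leaves no negative edge inside it. A \emph{balanced $p$-colouring} is a colouring of the vertices with at most $p$ colours in which all colour classes are balanced. The least such $p$ is the \emph{balanced chromatic number} $\chi_b(G,\sigma)$.
\end{definition}

Balance goes back to Harary~\cite{Harary}, and the parameter $\chi_b$ was studied by Zaslavsky~\cite{Zaslavsky}. Subsets of balanced sets are balanced, so $\chi_b$ is also the least number of balanced sets that cover the vertices.

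Write $[n]=\{1,\ldots,n\}$. For $n\ge2r\ge2$, the Kneser graph $K(n,r)$ joins two $r$-subsets of $[n]$ when they are disjoint. Lov\'asz~\cite{Lovasz} confirmed Kneser's conjecture that $\chi(K(n,r))=n-2r+2$ by means of the Borsuk--Ulam theorem, and B\'ar\'any~\cite{Barany} shortened the proof using hemispheres. Schrijver~\cite{Schrijver} showed that the \emph{stable} $r$-sets, those with no two cyclically consecutive elements, induce a vertex-critical subgraph $S(n,r)$ of the same chromatic number.

Kuffner, Naserasr, Wang, Yu, Zhou and Zhu~\cite{KNWYZZ} introduced signed versions of these graphs. A \emph{signed $m$-set} is an $m$-element set $X\subseteq\{\pm1,\ldots,\pm n\}$ that is disjoint from $-X=\{-x:x\in X\}$. Its \emph{support} is $\{|x|:x\in X\}$. Its \emph{sign sequence} lists the signs of its elements in increasing order of absolute value. Let $1\le k\le n$ from now on.

\begin{definition}\label{def:KS}
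The vertices of the \emph{Kneser signed graph} $\KS(n,k)$ are the signed $k$-sets. For $\varepsilon\in\{+1,-1\}$, an edge of sign $\varepsilon$ joins $A$ and $B$ exactly when $A\cap(-\varepsilon B)=\varnothing$.
\end{definition}

\begin{theorem}[\cite{KNWYZZ}]\label{thm:K}
For all $n\ge k\ge1$ we have $\chi_b(\KS(n,k))=n-k+1$.
\end{theorem}

\begin{definition}\label{def:SS}
A signed set is \emph{alternating} if no two consecutive terms of its sign sequence are equal. For $m\ge1$, let $\A_m$ be the family of alternating signed $m$-sets, and let $\A_m^+$ consist of those whose sign sequence begins with $+$. The \emph{Schrijver signed graph} $\SSG(n,k)$ and its subgraph $\HSS(n,k)$ are induced in $\KS(n,k)$ by $\A_k$ and $\A_k^+$, respectively.
\end{definition}

\begin{theorem}[\cite{KNWYZZ}]\label{thm:S}
For all $n\ge k\ge1$ we have $\chi_b(\HSS(n,k))=n-k+1$, and deleting any vertex of $\HSS(n,k)$ leaves a signed graph with a balanced $(n-k)$-colouring.
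\end{theorem}

The difficulty lies in the lower bound of Theorem~\ref{thm:S}. The proof in~\cite{KNWYZZ} places $\pm1,\ldots,\pm n$ on a sphere so that every open hemisphere contains an alternating $k$-set. It then applies Ky Fan's covering theorem~\cite{Fan} and extracts a negative closed walk from a connected component of an open set. The same paper also deduces Theorem~\ref{thm:K} from Schrijver's theorem.

For unsigned graphs, combinatorial proofs were given by Matou\v{s}ek~\cite{Matousek} and Ziegler~\cite{Ziegler}. The closest to the present setting is Meunier's short proof of Schrijver's theorem~\cite{Meunier}. He labels every nonzero sign vector by either its alternation number or a colour, and applies Tucker's lemma. This labelling can be adapted to Theorem~\ref{thm:S}, but the parity argument then remains inside Tucker's lemma. The self-contained proofs of this kind in~\cite{Matousek,AH} carry it out by following paths in an auxiliary graph on chains of sign vectors.

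Here we prove Theorems~\ref{thm:K} and~\ref{thm:S} by one induction on the colours, with no labelling, no chains of sign vectors and no quoted result. The two ingredients of the inductive step are classical. Passing from a symmetric cycle to the boundary of one of its halves is the recursion behind Yang's index~\cite{Yang}. The count of alternating subsequences is the one in Fan's proof of his combinatorial lemma~\cite{Fan}; see~\cite{HSSZ} for a treatment in terms of chain complexes. Our contribution is to apply this count to the signed sets themselves and to let the colour classes choose the halves. We have not found this argument in the literature, for either signed or unsigned graphs.

\section{Balanced colourings of the Kneser and Schrijver signed graphs}

A family of sets is \emph{intersecting} if any two of its members have a common element. We begin with the description of balanced sets that also underlies~\cite{KNWYZZ}.

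\begin{observation}\label{obs:int}
A set $\C$ of vertices of $\KS(n,k)$ is balanced if and only if there are signs $s(A)$, $A\in\C$, for which $\{s(A)A:A\in\C\}$ is intersecting.
\end{observation}

\begin{proof}
After switching by $s$, there is a negative edge between $A$ and $B$ exactly when they were joined by an edge of sign $-s(A)s(B)$. By Definition~\ref{def:KS}, this means that $s(A)A\cap s(B)B=\varnothing$.
\end{proof}

The upper bounds are obtained as in~\cite{KNWYZZ}. Let $\B_i$ be the set of vertices of $\KS(n,k)$ whose support contains $i$. It is balanced, because we can choose $s(A)$ with $i\in s(A)A$. Let $A$ be a vertex of $\HSS(n,k)$ with support $I$. The $n-k$ sets $\B_i$ with $i\notin I$ cover all vertices whose support differs from $I$, and no other vertex of $\HSS(n,k)$ has support $I$. One further set $\B_i$, with $i\in I$, completes a cover of $\KS(n,k)$. Hence
\[
\chi_b(\HSS(n,k)-A)\le n-k
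\quad\text{and}\quad
\chi_b(\HSS(n,k))\le\chi_b(\KS(n,k))\le n-k+1.
\]
Both theorems are thus reduced to the inequality $\chi_b(\HSS(n,k))>n-k$.

\subsection{Proof of Theorems~\ref{thm:K} and~\ref{thm:S}}

Let $\Y$ be a family of signed $m$-sets, where $m\ge1$. Put $-\Y=\{-X:X\in\Y\}$. The \emph{boundary} $\partial\Y$ is the family of signed $(m-1)$-sets that lie in an odd number of members of $\Y$. We call a family $\Z$ of signed $m$-sets \emph{good} if
\begin{enumerate}[(i)]
\item $-\Z=\Z$,
\item $\partial\Z=\varnothing$,
\item $|\Z\cap\A_m^+|$ is odd.
\end{enumerate}
A \emph{half} of $\Z$ is a subfamily containing exactly one set from each pair $\{X,-X\}\subseteq\Z$.

\begin{lemma}\label{lem:half}
Let $m\ge2$. If $\Y$ is any half of a good family $\Z$ of signed $m$-sets, then $\partial\Y$ is a good family of signed $(m-1)$-sets.
\end{lemma}

\begin{proof}
(i) The family $\Z$ is the disjoint union of $\Y$ and $-\Y$, and $\partial\Z=\varnothing$. Therefore $\partial\Y=\partial(-\Y)=-\partial\Y$.

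(ii) Fix a signed $(m-2)$-set $C$, and count the pairs $(B,X)$ with $C\subset B\subset X\in\Y$ and $|B|=m-1$. Each $X$ occurs in zero or two pairs. So an even number of sets $B$ occur in an odd number of pairs, and these are the members of $\partial\Y$ containing $C$.

(iii) For $X\in\Y$, let $t(X)$ be the number of members of $\A_{m-1}^+$ contained in $X$. This is the number of ways to delete one term from the sign sequence of $X$ and be left with $+-+-\cdots$. If $X$ is alternating, then $t(X)=1$: we must delete the last term if the sequence begins with $+$, and the first term otherwise. If $X$ is not alternating, fix two equal consecutive terms. One of them has to be deleted, and both choices leave the same sequence, so $t(X)\in\{0,2\}$. Double counting now gives
\[
|\partial\Y\cap\A_{m-1}^+|\equiv\sum_{X\in\Y}t(X)\equiv|\Y\cap\A_m|\pmod 2.
\]
Finally, $|\Y\cap\A_m|=|\Z\cap\A_m^+|$, since both numbers count the pairs $\{X,-X\}$ of alternating sets in $\Z$. This number is odd.
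\end{proof}

\begin{theorem}\label{thm:families}
Let $\F_1,\ldots,\F_{n-k}$ be intersecting families of signed $k$-sets. Then there is an $A\in\A_k^+$ such that neither $A$ nor $-A$ belongs to any $\F_i$.
\end{theorem}

\begin{proof}
For $i=0,\ldots,n-k$ we construct a good family $\Z_i$ of signed $(n-i)$-sets, none of which contains a member of $\F_1\cup\cdots\cup\F_i$.

Let $\Z_0$ consist of all signed $n$-sets. It is good, since $-\Z_0=\Z_0$, each signed $(n-1)$-set lies in exactly two of its members, and $|\A_n^+|=1$.

Suppose that $\Z_{i-1}$ has been constructed, where $1\le i\le n-k$. The sets $X$ and $-X$ are disjoint, so they cannot both contain a member of the intersecting family $\F_i$. Hence $\Z_{i-1}$ has a half $\Y$ in which no set contains a member of $\F_i$. Put $\Z_i=\partial\Y$, which is good by Lemma~\ref{lem:half}. Each set in $\Z_i$ lies inside a set of $\Y\subseteq\Z_{i-1}$, so it contains no member of $\F_1\cup\cdots\cup\F_i$.

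The last family $\Z_{n-k}$ contains some $A\in\A_k^+$ by (iii), and it contains $-A$ by (i). Neither set belongs to any $\F_i$.
\end{proof}

\begin{proof}[Proof of the lower bound for Theorems~\ref{thm:K} and~\ref{thm:S}]
Take any $n-k$ balanced sets $\C_1,\ldots,\C_{n-k}$ of $\HSS(n,k)$. By Observation~\ref{obs:int}, there are intersecting families $\F_i$ such that $\F_i$ contains $A$ or $-A$ for each $A\in\C_i$. The vertex given by Theorem~\ref{thm:families} then lies in no $\C_i$. Thus $\chi_b(\HSS(n,k))>n-k$.
\end{proof}

\subsection{The negative subgraph and Schrijver's theorem}

Let $\SSG(n,k)^-$ be the ordinary graph formed by the negative edges of $\SSG(n,k)$. Its vertex set is $\A_k$, and adjacency is disjointness. The first bound below was obtained in~\cite{KNWYZZ} from the Borsuk--Ulam theorem. The second is the lower bound of Lov\'asz and Schrijver.

\begin{corollary}\label{cor:Schrijver}
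For $n\ge k\ge1$ we have $\chi(\SSG(n,k)^-)\ge n-k+2$. For $n\ge2r\ge2$ we have $\chi(K(n,r))\ge\chi(S(n,r))\ge n-2r+2$.
\end{corollary}

\begin{proof}
Suppose that $\SSG(n,k)^-$ has a proper colouring with $n-k+1$ colours. The colour classes are intersecting. Theorem~\ref{thm:families}, applied to the first $n-k$ classes, gives an alternating set $A$ such that $A$ and $-A$ both have the last colour. This is impossible, as they are adjacent.

Now let $k=2r$. The signs of a set $A\in\A_{2r}$ alternate cyclically, so its positive elements form a stable $r$-set. Disjoint sets $A$ give disjoint stable sets. A proper colouring of $S(n,r)$ therefore pulls back to one of $\SSG(n,2r)^-$, and the first bound applies.
\end{proof}

\medskip
\noindent\textbf{Concluding remarks.}
The proof has a geometric reading, although it does not depend on one. Signed sets are the proper faces of the $n$-dimensional cross-polytope, and $\Z_0$ is its boundary sphere. Each colour cuts the current symmetric cycle in two, and we keep the cut, whose dimension is one less. By Lemma~\ref{lem:half}, the number of antipodal pairs of alternating faces stays odd, whichever cuts are made. After $n-k$ colours, the faces of the remaining cycle are vertices of $\KS(n,k)$. All of them are uncoloured, and at least one is a vertex of $\HSS(n,k)$.

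\end{document}
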